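# How Far Can a Modulus Roll? Instantons and the Range of Large Field Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-compact moduli have been proposed as a natural setting for large field inflation, able to mimic chaotic inflation. We determine the range over which this is possible when the Kähler potential is $-p\ln(T+\bar T)$ and the superpotential is bounded and respects the discrete axion shift. Any analytic potential in a broad class, including every chaotic monomial, can be reproduced to arbitrary accuracy, with all other scalars heavy. But if supersymmetry is broken at the inflationary scale and $p$ exceeds the slow roll parameter, the largest possible excursion grows only as $\sqrt{p/2}\,\ln\ln\ln(M_p/H)$. We prove this bound with explicit constants and show that it is asymptotically attained.

## 1. Introduction: Moduli and Large Fields

The scalar partner of an axion lives on a space of infinite diameter. Dine [1], building on work with Stephenson-Haskins [2], argued that such moduli lead rather naturally to large field inflation. In this picture supersymmetry and a discrete shift symmetry fix the structure of the theory, and the result resembles chaotic inflation.

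The argument was illustrated with $K=-\mathcal N^2\ln(I+\bar I)$ and a superpotential independent of $I$. The potential is an exponential, whose Taylor coefficients lie within about an order of magnitude of those of chaotic models. This example needs $\mathcal N^2\ll1$, does not describe the end of inflation, and disagrees with the data. It leaves three questions:

1. Can instanton terms turn the resemblance into an accurate match, when the Kähler potential has a coefficient of order one?
2. If so, over what distance in field space?
3. What must be changed to go further?

We answer the first two in general, and the third for Kähler potentials with modular weights. Reduced Planck units are used throughout.

## 2. Field Ranges on a Moduli Space

### 2.1 Earlier Constraints and Constructions

The runaway of moduli at weak coupling, and the resulting difficulty for inflation, are old observations [3]. Covi et al. [4] gave a local necessary condition for slow roll in terms of the Kähler curvature.

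The standard bounds on the *length* of a flat region come from quantum gravity conjectures, and are logarithmic in the Hubble scale. The distance conjecture and the species scale give $\Delta\varphi\le\sqrt6\ln(1/V)+O(1)$ [5]. Adding the Higuchi bound gives $\Delta\varphi\lesssim\sqrt2\ln(1/H)$ [6].

On the constructive side, Kallosh, Linde and Rube [7] obtain arbitrary potentials from a stabilizer field and a freely chosen holomorphic function. That function need not respect the axion shift. The $SL(2,\mathbb Z)$ attractors [8] do respect it, but their plateaus are built from non-holomorphic functions such as $\ln|j|^2$.

Our bound uses no conjecture. It applies to a narrower class of theories than [5, 6], and within that class it replaces one logarithm by three.

### 2.2 The Class of Theories

Write the modulus as $T=s+ia$, normalized so that the exact discrete shift is $a\to a+2\pi$. Then $s$ is the action of the elementary instanton. Allow any number of other chiral fields $X^i$, neutral under the shift, and take

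$$K=-p\ln(T+\bar T)+\hat K(X,\bar X),\qquad W(T+2\pi i,X)=W(T,X).\tag{2.1}$$

The function $\hat K$ is arbitrary. We take $0<p\le7$, where the upper limit serves only to fix numerical constants. The example of [1] has $p=\mathcal N^2$. The canonical saxion and the axion decay constant are

$$\varphi=\sqrt{p/2}\,\ln s,\qquad f=\sqrt{p/2}\,/s .$$

Collect the superpotential and its covariant derivatives into a vector,

$$\mathbf u=(u_0,u_1,\dots,u_n)=e^{\hat K/2}(W,D_1W,\dots,D_nW),$$

using an orthonormal frame for $\hat K_{i\bar j}$. At fixed $X$ this vector is holomorphic and periodic in $T$. Its norm measures supersymmetry breaking: $(2s)^{-p}\|\mathbf u\|^2=m_{3/2}^2+|F_X|^2$. With a prime denoting $\partial_T$, the F-term potential is

$$V=\frac{Q}{(2s)^p},\qquad Q=\sum_{i\ge1}|u_i|^2+(p-3)|u_0|^2-4s\,\mathrm{Re}(\bar u_0u_0')+\frac{4s^2}{p}|u_0'|^2 .\tag{2.2}$$

A *trajectory* is any continuous path in field space, along which all the fields may move. Let $s_0$ and $s_1$ be the smallest and largest values of $s$ on it. The saxion excursion is $\Delta\varphi=\sqrt{p/2}\,\ln(s_1/s_0)$. We make two assumptions, each for every value of $X$ that is visited.

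- **(A) The instanton sum is bounded.** On the half-plane $s\ge s_0$, $\mathbf u$ is holomorphic and $\|\mathbf u\|\le M$.
- **(B) Supersymmetry is broken near the inflationary scale.** On the trajectory $V\ge3H^2$, for a constant $H>0$. For every value of $T$ that is visited, $m_{3/2}^2+|F_X|^2\le3\kappa^2H^2$, with $\kappa\ge1$.

One expects $M\lesssim1$. Nothing is assumed about the number of instanton terms or about cancellations among them.

Assumption (B) quantifies the scaling $H\sim W$ adopted in [1]. It covers values of $T$ and $X$ visited at different times, so it excludes a very heavy field that is dragged along with $T$. We write

$$\Lambda=\ln(M/H),$$

and assume $\Lambda\ge e$.

### 2.3 The Result

Let $\epsilon=\frac12|\nabla\ln V|^2$.

**Theorem.** *Suppose that (2.1), (A) and (B) hold, and that $\epsilon\le\epsilon_0<p$ on the trajectory. If $s_0\ge1$, then*

$$e^{\,s_1-s_0}\le\frac{60\,\kappa^2s_1^2\,\Lambda^2}{p-\sqrt{p\epsilon_0}} .\tag{2.3}$$

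*For fixed $p$, $s_0>0$, $\kappa>1$ and $0<\epsilon_0<p$, the supremum of the excursion over all such theories and trajectories is, as $M/H\to\infty$,*

$$\boxed{\ \Delta\varphi_{\max}=\sqrt{\frac p2}\;\ln\!\left(\frac{2}{s_0}\,\ln\ln\frac MH\right)+o(1).\ }\tag{2.4}$$

Section 3 proves the upper bounds. Section 4 constructs models that attain (2.4). Section 5 treats more general Kähler potentials.

## 3. Instantons as the Source of Flatness: The Upper Bound

The factor $(2s)^{-p}$ alone gives $\epsilon=p$. A flatter potential requires instantons to cancel this slope. One might expect that they can do so over an interval $s_1-s_0\sim\Lambda$, since a term $Me^{-(T-s_0)}$ needs that long to fall below $H$. However, the whole sum must remain small along the trajectory, and this is much more restrictive.

### 3.1 How Quickly Instantons Decouple

**Lemma.** *Let $\mathbf u(T)$ have period $2\pi i$, and let $\Lambda\ge e$. Suppose that each circle $s=\text{const}$ with $s_0\le s\le s_1$ contains a point where $\|\mathbf u\|\le h$. Suppose also that $\mathbf u$ is holomorphic, with $\|\mathbf u\|\le he^\Lambda$, on one of the following regions:*

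*(i) the half-plane $s\ge s_0$, in which case put $\bar s=s_1$;*

*(ii) the band $s_0\le s\le s_1$, in which case put $\bar s=(s_0+s_1)/2$.*

*Let $\ell=\bar s-s_0$ and $x=\Lambda^2e^{-\ell}$. If $x\le e^{-2}$, then*

$$\mathbf u=\sum_k\mathbf c_k\,e^{-k(T-\bar s)},\qquad \|\mathbf c_k\|\le8h\,x^{|k|}.\tag{3.1}$$

*In case (i) only $k\ge0$ occurs.*

Estimates of this kind are classical in function theory, where they go back to Milloux, Schmidt and Beurling. We use Carleman's method [9] and give the argument in full.

*Proof.* Fix $\tau>0$ and a smooth convex function $\chi$ with $\max(y-\tau,0)\le\chi(y)\le\max(y,0)$. The function

$$v=\chi\big(\ln(\|\mathbf u\|/h)\big)$$

is smooth and subharmonic. It satisfies $0\le v\le\Lambda$, and it vanishes somewhere on each circle of the band.

Let $\langle\cdot\rangle$ denote the average over $a$, and put $J(s)=\langle v^2\rangle^{1/2}$. Since $v_{ss}\ge-v_{aa}$, an integration by parts gives

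$$\tfrac12(J^2)_{ss}\ge\langle v_s^2\rangle+\langle v_a^2\rangle .\tag{3.2}$$

Where $J>0$, the Cauchy–Schwarz inequality gives $J_s^2\le\langle v_s^2\rangle$. Cut each circle of the band at a zero of $v$. The lowest Dirichlet eigenvalue on an interval of length $2\pi$ is $1/4$, so $\langle v_a^2\rangle\ge J^2/4$. Therefore

$$J_{ss}\ge J/4\qquad\text{on }[s_0,s_1],\ \text{wherever }J>0 .$$

Compare $J$ with

$$\Phi(s)=\Lambda\,\frac{\cosh\frac12(s-\bar s)}{\cosh\frac12\ell}.$$

On $[s_0,s_1]$ the difference $J-\Phi$ has positive second derivative wherever it is positive. It therefore has no positive interior maximum, and it is non-positive at $s_0$.

In case (ii) it is also non-positive at $s_1$, so $J\le\Phi$.

In case (i), $J^2$ is bounded and, by (3.2), convex on $[s_0,\infty)$. Hence $J$ is non-increasing. At a positive maximum of $J-\Phi$ located at $s_1$, the first derivative would be non-positive and the second positive. The difference would then be larger just to the left, which is impossible. So $J\le\Phi$ on $[s_0,s_1]$, and by monotonicity also beyond $s_1$.

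Now put $t=-\ln x=\ell-2\ln\Lambda$, so that $2\le t\le\ell-2$. Take a point on either of the circles $s=\bar s\pm t$. Apply the mean value inequality to the subharmonic function $v^2$ on a disc of radius 2 about this point:

$$v^2\le\frac12\int_{s-2}^{s+2}\Phi^2\le2x\,(2+\sinh2\,\cosh t)=4x+(1+x^2)\sinh2<4.24<(\ln8)^2 .$$

Here we used $\cosh^2(\ell/2)\ge e^\ell/4$. Letting $\tau\to0$ gives $\|\mathbf u\|\le8h$ on both circles. Cauchy's formula on these circles gives (3.1). In case (i), boundedness as $s\to\infty$ removes the terms with $k<0$. ∎

The direct Cauchy estimate has $e^\Lambda$ where the lemma has $\Lambda^2$. This difference is the origin of the third logarithm.

### 3.2 The Slope of the Potential

Assume $s_0\ge1$, and define

$$\mathcal E(s)=60\,\kappa^2s^2\Lambda^2e^{-(s-s_0)} .$$

We claim that at every point of the trajectory

$$\mathcal E(s)\le p\quad\Longrightarrow\quad\big|\,s\,\partial_s\ln V+p\,\big|\le\mathcal E(s).\tag{3.3}$$

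Fix such a point, hold $X$ at its value there, and set $h=\sqrt3\,\kappa H(2s)^{p/2}$. The trajectory crosses every circle between $s_0$ and $s$. By (B), each of these circles contains a point with $\|\mathbf u\|\le h$. By (A), $\|\mathbf u\|\le M\le he^\Lambda$ on the half-plane. At the chosen point itself, (B) gives

$$\|\mathbf u\|\le h,\qquad h^2\le\kappa^2Q .$$

The condition $\mathcal E\le p\le7$ implies that $x=\Lambda^2e^{-(s-s_0)}\le7/60<e^{-2}$. Hence $s\ge s_0+4\ge5$, which in turn improves the estimate to $x\le7/1500$. Case (i) of the lemma, with $\bar s=s$, then gives

$$\|\mathbf u'\|,\ \|\mathbf u''\|\le8h\sum_{k\ge1}k^2x^k\le\theta h,\qquad\theta=8.2\,x,\qquad s^2\theta\le0.14\,p .$$

Differentiating (2.2),

$$\partial_sQ=2\sum_{i\ge1}\mathrm{Re}(\bar u_iu_i')+2(p-5)\,\mathrm{Re}(\bar u_0u_0')-4s\,\mathrm{Re}(\bar u_0u_0'')+\Big(\frac8p-4\Big)s|u_0'|^2+\frac{8s^2}{p}\mathrm{Re}(\bar u_0'u_0'').$$

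For $0<p\le7$ and $s\ge5$ this gives

$$|\partial_sQ|\le\theta h^2\Big[10+4s+\frac{20\,s\theta}{p}+\frac{8s^2\theta}{p}\Big]\le7s\,\theta h^2 .$$

Since $s\partial_s\ln V+p=s\partial_sQ/Q$, its absolute value is at most $7\kappa^2s^2\theta\le\mathcal E$. This proves (3.3).

Slow roll requires $(s\partial_s\ln V)^2\le p\epsilon_0$. At the point with $s=s_1$, this is compatible with (3.3) only if $\mathcal E(s_1)\ge p-\sqrt{p\epsilon_0}$. That is the inequality (2.3).

At fixed $p,\kappa,s_0,\epsilon_0$ it gives

$$s_1\le2\ln\Lambda+2\ln\ln\Lambda+O(1).\tag{3.4}$$

If $s_0<1$, we apply (2.3) to a piece of the trajectory that runs between $s=1$ and $s=s_1$, and (3.4) still holds. This proves the upper bound in (2.4).

### 3.3 Variants

In this subsection we again take $s_0\ge1$.

**Rapid turns.** Multi-field inflation can occur on a steep potential, so we also bound exact homogeneous solutions in a flat universe. Let $\sigma=\ln s$, and let a dot denote the derivative with respect to the number of e-folds. The Hubble slow roll parameter and the saxion equation are

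$$\epsilon_H=\frac p4\Big(\dot\sigma^2+\frac{\dot a^2}{s^2}\Big)+\hat K_{i\bar j}\dot X^i\dot{\bar X}^j,\qquad
\ddot\sigma=-(3-\epsilon_H)\Big(\dot\sigma+\frac2p\,s\partial_s\ln V\Big)-\frac{\dot a^2}{s^2}.$$

Replace the condition on $\epsilon$ by $\epsilon_H\le p/16$. Then $|\dot\sigma|\le\frac12$ and $\dot a^2/s^2\le\frac14$.

Let $s_*>s_0$ solve $\mathcal E(s_*)=p/2$. For $s\ge s_*$, (3.3) gives

$$\ddot\sigma\ge\tfrac12\big(3-\tfrac7{16}\big)-\tfrac14>1 .$$

A function with $\ddot\sigma\ge1$ and $|\dot\sigma|\le\frac12$ on an interval has maximum and minimum differing by at most $1/8$. Hence $s_1\le e^{1/8}s_*$. Rapid turning adds at most a constant to (2.4).

**Finite instanton sums.** Suppose that $W$ is a polynomial of degree $d\ge1$ in $z=e^{-(T-s_0)}$, with arbitrary coefficients. Then (A) can be dropped, and (2.3) holds with $\Lambda=3d$.

To see this, take a unit vector $\mathbf e$ and write $\mathbf e^\dagger\mathbf u=c\prod_j(z-z_j)$. Define $P(\rho)=|c|\prod_j(\rho-|z_j|)$. In the setting of Section 3.2 the trajectory crosses every circle $|z|=\rho$ with $\frac12\le\rho\le1$, so $|P|\le h$ on this interval.

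A real polynomial of degree at most $d$ that is bounded by 1 on $[-1,1]$ is bounded outside that interval by the Chebyshev polynomial $|\mathcal T_d|$ [10]. So for $|z|\le1$,

$$|\mathbf e^\dagger\mathbf u|\le|P(-1)|\le h\,\mathcal T_d(7)\le he^{3d}.$$

This is all that Section 3.2 required of (A). Thus

$$d\ge\frac{(p-\sqrt{p\epsilon_0})^{1/2}}{24\,\kappa s_1}\;e^{(s_1-s_0)/2}.\tag{3.5}$$

The instanton order that is needed is *doubly exponential* in $\Delta\varphi$.

**Growing exponentials.** Suppose that (A) holds only on the band $s_0\le s\le s_1$. This allows terms like $e^{+T}$, as in the modular function $j$.

Use case (ii) of the lemma at a point with $s=\bar s$, taking $h=\sqrt3\,\kappa H(2s_1)^{p/2}$. Now $h^2\le2^p\kappa^2Q$, and $\theta$ doubles because both signs of $k$ occur. The same calculation gives (2.3) with $e^{(s_1-s_0)/2}$ on the left and $120\cdot2^p$ in place of 60. The upper bound in (2.4) increases only by $\sqrt{p/2}\,\ln2$.

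**Large supersymmetry breaking.** Assumption (A) by itself implies the second inequality of (B) with $\kappa=M/H$. So with no information on the gravitino mass or the F-terms, (2.3) still gives

$$\Delta\varphi\le\sqrt{p/2}\,\ln\ln(M/H)+O(1).$$

### 3.4 A Remark on Numbers

Take $p=3$, $\epsilon_0=1$, $\kappa=10$ and $M=1$. Then (2.3) reads $s_1-2\ln s_1\le s_0+8.47+2\ln\Lambda$, which gives the following upper limits on $\Delta\varphi$.

| | $s_0=1$ | $s_0=10$ | $s_0=110$ |
|---|---|---|---|
| $H=10^{-5}$ | 3.7 | 1.4 | 0.24 |
| $H=10^{-60}$ | 4.0 | 1.6 | 0.28 |

The last column is the value of $s$ that [1] associates with the QCD axion. For comparison, the bound of [6] is about 16 in the first row and 195 in the second.

At $H=10^{-5}$ the constants dominate, and the direct Cauchy estimate would give similar numbers. The new feature is that the range hardly responds to $M/H$. Even enormous instanton coefficients, a possibility raised in [2], do not help. With the same $p$, $\epsilon_0$ and $\kappa$, (3.5) shows that a range $\Delta\varphi=5$ starting from $s_0=1$ needs $d>10^8$.

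## 4. Non-Compact Moduli as Inflatons: Reaching the Bound

### 4.1 A Model for Any Potential

Fix $s_0>0$. Let $g(T)$ be holomorphic and polynomially bounded for $\mathrm{Re}\,T\ge s_0/2$, and real on the real axis. The target potential is $3H^2g(s)^2$. Following [7], we use a stabilizer field:

$$K=-p\ln(T+\bar T)+|X|^2-\zeta|X|^4,\qquad W=X\,w(T).\tag{4.1}$$

At $X=0$ the potential is $V=|w|^2/(2s)^p$.

**Proposition.** *Let $L=2\ln\Lambda-5\ln\ln\Lambda$. For large $\Lambda$ there is a real polynomial $w$ in $e^{-T}$, of degree at most $d=\lceil L^2e^{L/2}\rceil$, with two properties. First, $|w|\le M$ for all $s\ge0$. Second, for $a=0$, $s_0\le s\le s_0+L$ and each fixed $j\ge0$,*

$$\Big|\partial_\varphi^{\,j}\Big(\frac{V}{3H^2}-g^2\Big)\Big|\le e^{-L^2/2+O(L)} .\tag{4.2}$$

*Proof.* We approximate $G(T)=(2T)^{p/2}g(T)$. Put

$$z=e^{-(T-s_0)},\qquad z_1=e^{-L},\qquad y=\frac{2z-1-z_1}{1-z_1}.$$

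The interval of interest becomes $-1\le y\le1$.

Consider the ellipse $y=\cosh(\xi+i\vartheta)$, with $\xi=\sqrt{z_1}$. Since $\cosh\xi\le1+z_1$, on and inside it we have

$$\mathrm{Re}\,z\ge z_1/2,\qquad|z|\le1+z_1/2 .$$

So $T=s_0-\ln z$ is holomorphic there, with $\mathrm{Re}\,T\ge s_0/2$ for large $L$, and $|T|=O(L)$. Thus $G$ is holomorphic on the filled ellipse, and is bounded there by some $B=L^{O(1)}$.

We use two standard facts about Chebyshev polynomials [10]:

- A function holomorphic and bounded by $B$ inside this ellipse has an expansion $\sum_kb_k\mathcal T_k(y)$ with $|b_k|\le2Be^{-k\xi}$.
- On $[-1,1]$, $|d^j\mathcal T_k/dy^j|\le k^{2j}$.

Define

$$w=\sqrt3\,H\sum_{k=0}^{d}b_k\mathcal T_k(y).$$

The $b_k$ are real. Since $d\xi\ge L^2$, the $j$-th $y$-derivative of the omitted tail is at most

$$2B\sum_{k>d}k^{2j}e^{-k\xi}\le2B\,e^{-d\xi/2}\sum_{k\ge1}k^{2j}e^{-k\xi/2}\le e^{-L^2/2+O(L)} .$$

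Converting to $\partial_\varphi=-\sqrt{2/p}\,sz\,\partial_z$ costs only powers of $L$. So does multiplication by $g$ and its derivatives, or by powers of $s$. This proves (4.2).

For $s\ge0$ we have $|y|\le R$, with $R$ independent of $L$. The Chebyshev recurrence gives $|\mathcal T_k(y)|\le(2R+1)^k$, so $|w|\le He^{O(d)}$. Finally $d=O(\Lambda/\sqrt{\ln\Lambda})$. Hence $|w|\le He^{\Lambda}=M$ for large $\Lambda$. ∎

The line $X=a=0$ is a consistent truncation, by the symmetries $X\to-X$ and $a\to-a$. Expanding the potential to second order in $X$ gives its mass. For the axion, $\ln|w|$ is harmonic, so the field space Laplacian of $\ln V$ equals 2 at $X=0$. With $\eta=V_{\varphi\varphi}/V$ the results are

$$m_X^2=(4\zeta+\epsilon)V,\qquad m_a^2=(2+2\epsilon-\eta)V,\tag{4.3}$$

in agreement with [7]. During slow roll the axion mass is about $\sqrt6$ times the Hubble rate. For $\zeta\ge1/2$ the stabilizer is at least as heavy. Neither field develops isocurvature fluctuations.

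To finish the proof of the theorem, choose $g=c\,(1-\delta s_0/T)$ with $1<c<\kappa$ and $\delta>0$ small. By (4.2), for large $\Lambda$ the potential is monotonic on the whole interval, and satisfies

$$3H^2\le V\le3\kappa^2H^2,\qquad\epsilon\le\epsilon_0 .$$

Here $\mathbf u=(0,w)$, so (A) and (B) hold. The excursion is $\sqrt{p/2}\,\ln(1+L/s_0)$, which equals (2.4). The degree $d$ also matches the exponent in (3.5).

### 4.2 Recovering Chaotic Inflation

The proposition covers the usual large field models, for every $p$:

1. $g=[\ln(4T/s_0)]^{q/2}$ gives the monomial $\varphi^q$ for any $q>0$, after a shift of the origin of $\varphi$.
2. $g=\ln(T/s_v)$ gives quadratic inflation, with a minimum at $s_v$.
3. $g=1-(s_v/T)^b$ gives an exponential plateau. For $b=\sqrt{p/3}$ this is the Starobinsky potential.

The derivatives converge, so the slow roll observables converge to those of the target.

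In the last two examples take $s_v$ inside the interval. Then $g$ has a simple zero, and so $w$ has one nearby. This is a supersymmetric Minkowski vacuum, in which inflation ends. The rough resemblance found in [1] thus becomes an arbitrarily accurate match, with no need for small $p$.

The price can be read from (2.4). Let $f_0=\sqrt{p/2}/s_0$ be the largest decay constant along the path. Then

$$\Delta\varphi_{\max}=\sqrt{p/2}\,\ln\!\Big(\sqrt{8/p}\;f_0\,\ln\ln\frac MH\Big)+o(1).$$

An axion has a range linear in its decay constant. The range of its non-compact partner is only logarithmic in it.

For the parameters of Section 3.4 and $H=10^{-5}$, an excursion larger than 3.7 requires $s_0<1$ and $s_1<20.4$. An excursion of 13, typical of quadratic inflation, then requires $f_0>2\times10^3$.

## 5. Other Kähler Potentials

### 5.1 Decoupling in General

The lemma makes no reference to $K$. Let $K$ be any function that depends on $T$ only through $s$. Let $\mathbf u=(W,\partial_iW)$, in any $T$-independent basis. The potential is a Hermitian form in $(\mathbf u,u_0')$, with a coefficient matrix $C(s,X)$.

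Keep (A), the condition $V\ge3H^2$, and $s_0\ge1$. Suppose that, for constants $c\ge1$ and $b\ge0$,

$$\|C\|,\ \|s\partial_sC\|\le cs^b,\qquad\|\mathbf u\|\le cHs^b$$

for all the values of $T$ and $X$ that are visited. Let $W_\infty(X)$ be the $T$-independent part of $W$, and let $V_\infty$ be the potential computed from it.

Apply the lemma with $h=cHs^b$. When $x=\Lambda^2e^{-(s-s_0)}\le e^{-2}$, the three quantities $\|\mathbf u-\mathbf c_0\|$, $\|\mathbf u'\|$ and $\|\mathbf u''\|$ are each at most $15hx$, and $\|\mathbf c_0\|\le8h$. Since $\mathbf c_0=(W_\infty,\partial_iW_\infty)$, it follows that on the trajectory

$$|V-V_\infty|+|s\partial_s(V-V_\infty)|\le\text{const}\cdot H^2s^{3b+1}\Lambda^2e^{-(s-s_0)} .\tag{5.1}$$

For any fixed $\tau>0$, the right side is $o(H^2)$, uniformly for $s\ge(2+\tau)\ln\Lambda$. Beyond this point, any flatness must be present already without the instantons.

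For example, suppose that perturbative corrections to (2.1) change $(2s)^pV_\infty$, and its $s\partial_s$ derivative, by $O(s^{-\alpha})\|\mathbf c_0\|^2$ with $\alpha>0$. Under (B), the slope beyond this point is still $s\partial_s\ln V=-p+o(1)$. The upper bound in (2.4) is unchanged.

### 5.2 Modular Weights

Now take

$$K=-p\ln(2s)+\sum_i(2s)^{-n_i}|X^i|^2+O(|X|^4),\qquad n_i\ge0,$$

and a trajectory at $X=0$ that satisfies the assumptions of Section 5.1. Then

$$V_\infty=(p-3)|W_\infty|^2(2s)^{-p}+\sum_i|\partial_iW_\infty|^2(2s)^{n_i-p}.\tag{5.2}$$

Let $\gamma$ be the smallest of $p$ and the numbers $|n_i-p|$. **If $\gamma>\sqrt{p\epsilon_0}$, the range is still at most $\sqrt{p/2}\,\ln\ln\ln(M/H)+O(1)$.**

To prove this, choose $\delta$ with $\sqrt{p\epsilon_0}<\delta<\gamma$. By (5.1), for large $\Lambda$ we have $V_\infty>0$ and $|\partial_\sigma V_\infty|\le\delta V_\infty$ on the interval $3\ln\Lambda\le s\le s_1$. Here $\sigma=\ln s$ as before. The function

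$$Y=(\partial_\sigma+p)V_\infty=\sum_in_i|\partial_iW_\infty|^2(2s)^{n_i-p}$$

therefore lies between $(p-\delta)V_\infty$ and $(p+\delta)V_\infty$.

Let this interval have center $\sigma_c$ and half-length $\lambda$ in $\sigma$. Every term of $Y$ is non-negative and has an exponent at least $\gamma$ in absolute value. Hence

$$e^{\gamma\lambda}(p-\delta)V_\infty(\sigma_c)\le Y(\sigma_c+\lambda)+Y(\sigma_c-\lambda)\le2(p+\delta)\,e^{\delta\lambda}\,V_\infty(\sigma_c).$$

It follows that

$$\lambda\le\frac1{\gamma-\delta}\ln\frac{2(p+\delta)}{p-\delta},$$

which is independent of $\Lambda$. This proves the claim.

Within this class, a parametrically longer range therefore needs one of two things. Both possibilities occur.

1. **A small Kähler coefficient, $p\le\epsilon_0$.** This is the route taken in [1]. For (2.1), equation (3.3) shows that no bounded periodic superpotential can alter the slope at large $s$. The potential there is the pure exponential. With a single rolling field this predicts $r=8(1-n_s)$, which exceeds $0.16$ for $n_s<0.98$. The observed limit is $r<0.036$ [11].

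2. **A nearly marginal F-term, $|n_i-p|\le\sqrt{p\epsilon_0}$.** For integer $p$, integer weights and $\epsilon_0<1/7$, this means $n_i=p$. Take $W=w_0+\mu^2X$ with $X$ nilpotent and of weight $p$. Then (5.2) gives
$$V=\mu^4-(3-p)|w_0|^2(2s)^{-p},$$
a plateau of unlimited length. Flat directions of this type are known [12], as are plateaus obtained from a constant uplift [13]. What we add is that, in this class, a nearly marginal term is necessary unless $p$ is small.

## 6. Summary

We have determined how far a non-compact modulus can roll when its potential is shaped by a periodic superpotential.

1. **Chaotic inflation can be reproduced accurately.** So can exponential plateaus. The models have a Kähler coefficient of order one, an exact discrete shift symmetry and a heavy axion, and they can end in a Minkowski vacuum.
2. **The maximal range is (2.4).** It is triple-logarithmic in $M/H$. The upper bound allows any number of instantons and of other fields. It survives rapid turns and growing exponentials, up to additive constants, and it survives decaying perturbative corrections.
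3. **Non-compactness does not remove the need for a large decay constant.** When instantons supply the flatness, the decay constant required grows exponentially with the excursion.
4. **A longer range must come from the Kähler potential.** With modular weights, it requires either $p\le\epsilon_0$ or a nearly marginal F-term.

The bounds concern the saxion excursion. They do not limit axion winding or the distance covered by other fields. They do not apply to superpotentials that break the shift symmetry, or to plateaus generated by Kähler corrections or D-terms. The models of Section 4 are effective theories with finely adjusted coefficients, and they attain the bound asymptotically in $M/H$. We have not derived them from string theory.

## References

[1] M. Dine, "Light Scalars and the Cosmos: Nambu-Goldstone and Otherwise," Nambu Memorial Symposium, University of Chicago (2016).

[2] M. Dine and L. Stephenson-Haskins, "Hybrid Inflation with Planck Scale Fields," arXiv:1408.0046.

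[3] M. Dine and N. Seiberg, Phys. Lett. B162 (1985) 299; R. Brustein and P. J. Steinhardt, Phys. Lett. B302 (1993) 196.

[4] L. Covi, M. Gomez-Reino, C. Gross, J. Louis, G. A. Palma and C. A. Scrucca, "Constraints on modular inflation in supergravity and string theory," arXiv:0805.3290.

[5] D. van de Heisteeg, C. Vafa, M. Wiesner and D. H. Wu, "Bounds on Field Range for Slowly Varying Positive Potentials," arXiv:2305.07701; see also M. Scalisi and I. Valenzuela, arXiv:1812.07558.

[6] L. A. Anchordoqui, I. Antoniadis and A. Bedroya, "Distance-Higuchi Bounds on Inflationary Field Ranges and Lifetimes," arXiv:2608.11086, which extends an earlier argument of M. Scalisi.

[7] R. Kallosh, A. Linde and T. Rube, "General inflaton potentials in supergravity," arXiv:1011.5945.

[8] R. Kallosh and A. Linde, "$SL(2,\mathbb Z)$ Cosmological Attractors," arXiv:2408.05203.

[9] T. Carleman, C. R. Acad. Sci. Paris 196 (1933) 995; J. B. Garnett and D. E. Marshall, *Harmonic Measure* (Cambridge, 2005); U. Hellsten, B. Kjellberg and F. Norstad, Ark. Mat. 8 (1970) 185.

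[10] T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed. (Wiley, 1990); L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013), Theorem 8.1.

[11] BICEP/Keck Collaboration, Phys. Rev. Lett. 127 (2021) 151301.

[12] E. J. Copeland, A. R. Liddle, D. H. Lyth, E. D. Stewart and D. Wands, Phys. Rev. D49 (1994) 6410; E. D. Stewart, Phys. Rev. D51 (1995) 6847.

[13] I. Antoniadis and F. Rondeau, Eur. Phys. J. C80 (2020) 346; H. Jang and M. Porrati, arXiv:2102.11358.
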